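\documentclass[aps,onecolumn,nofootinbib]{revtex4}
\usepackage{amsmath,amssymb}
\newcommand{\gev}{\textrm{ GeV}}

\begin{document}

\title{The $D_s^+\to K^+\pi^+\pi^-$ reaction with the light scalar mesons fixed by other charm decays}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the production of the $f_0(500)$, $f_0(980)$ and $K_0^*(700)$ in $D_s^+\to K^+\pi^+\pi^-$ without adjusting any parameter to this reaction. We take the most general U-spin symmetric vertex for the emission of a charged meson and a neutral $q\bar q$ source, annihilation included, and allow the final meson pair to interact with arbitrary flavor breaking. The $\pi\pi$ S waves of four charged charm decays then coincide at one invariant mass, once their CKM factors are removed. This common point fixes the relative phases that separate Dalitz plots cannot measure, so that three of the decays determine the scalar amplitude of the fourth. With two coupled channels we prove that each wave has at most one zero. For $W$ emission, the zeros in $D_s^+\to K^+\pi^+\pi^-$ and $D^+\to\pi^+\pi^+\pi^-$ obey a reciprocal relation. Three-pion data then predict a dip near $0.7$ GeV between the $f_0(500)$ and the $f_0(980)$, which is absent for the weights used previously. The BESIII amplitude has such a dip. Its absolute size is reproduced closely between $0.80$ and $0.95$ GeV and within about a factor of two at the other masses examined. Its phase is reproduced less well.
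\end{abstract}

\maketitle

\section{Introduction}

Three-body decays of charmed mesons prepare meson pairs with a flavor content set by the weak interaction, which makes them a good place to study the light scalar mesons. The $\pi\pi$ S waves of $D^+\to\pi^+\pi^+\pi^-$ and $D_s^+\to\pi^+\pi^+\pi^-$ have been measured by LHCb \cite{lhcbD,lhcbDs}. These reactions are described through final state interactions in \cite{oller,dias,achasov,wangliang}, and rates into a scalar and a pseudoscalar meson are studied with quark diagrams in \cite{chengchiang,ccz,tetra}. The singly Cabibbo-suppressed decay $D_s^+\to K^+\pi^+\pi^-$ was analyzed by BESIII \cite{bes}. Dai and Oset \cite{daioset} reproduced its three mass distributions with five constants fitted to the same data. One of them, $h$, converts the weights of $K^{*0}$ and $\rho^0$ production into those of the $f_0(500)$, $f_0(980)$ and $K_0^*(700)$. That the three light scalars follow from this single parameter is the main result of that work.

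Here we remove this parameter and obtain the three weights from other decays. The general result includes annihilation and does not depend on the chiral unitary approach. Along the way we find that the weights of Ref.~\cite{daioset} lack the relative sign of the two Cabibbo-suppressed transitions, and that a common factor for vector and scalar production is excluded.

Some of our tools are known. Linear U-spin relations between two-body amplitudes are given in \cite{grossman} and are contained in the tables of \cite{chengchiang,ccz}. The description of a $\pi\pi$ wave by a strange and a nonstrange form factor goes back to \cite{meissner,daub}, and dips of such form factors are discussed in \cite{anant}. Wang and Liang \cite{wangliang} fitted $D^+\to\pi^+\pi^+\pi^-$ with two sources of opposite sign. To our knowledge the common point of Eq.~\eqref{eq:common}, the relation between zeros of Eq.~\eqref{eq:mirror} and the prediction of Eq.~\eqref{eq:pred} are new.

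\section{Formalism}

We make the following assumptions.
\begin{itemize}
\item[1)] A $\pi^+$ or $K^+$ is emitted and does not rescatter. The remaining pair is created by a source with the flavor quantum numbers of $q\bar q$.
\item[2)] The vertex joining the charmed meson, the emitted meson and the source is U-spin symmetric.
\item[3)] The interaction of the pair conserves isospin and charge conjugation, and $V_{cb}^*V_{ub}$ is negligible.
\end{itemize}
The first two are also made in Ref.~\cite{daioset}, where diagrams of equal topology share one weight. We do not assume U-spin symmetry for the masses, thresholds or resonances of the pair.

Let $a,i,j,l$ run over $d,s$. We write $D_a=c\bar q_a$ for the decaying meson, $P_d=\pi^+$ and $P_s=K^+$ for the emitted one, and $X_{ij}=q_i\bar q_j$, $X_{uu}=u\bar u$ for the neutral sources. The transition $c\to q_i\,u\,\bar q_j$ carries the factor $H_{ij}=V_{ci}^*V_{uj}/V_{cs}^*V_{ud}$, that is,
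\begin{equation}\label{eq:H}
H_{sd}=1,\qquad H_{ss}=-H_{dd}=\lambda,\qquad H_{ds}=-\lambda^2,\qquad \lambda=\tan\theta_c=0.231 .
\end{equation}
The state produced from $D_a$ is
\begin{equation}\label{eq:W}
{\cal W}_a=\sum_{i,j}H_{ij}\,\big(T\,P_jX_{ia}+C\,P_aX_{ij}\big)+\sum_jH_{aj}\Big(A\sum_lP_lX_{lj}+B\,P_jX_{uu}\Big).
\end{equation}
Here $T$ and $C$ stand for external and internal emission, and $A$ and $B$ for the two annihilation topologies. They are complex and may depend on the mass of the pair.

Eq.~\eqref{eq:W} is the most general vertex. The matrix $H$ is traceless, so the charmed meson, the emitted meson and $H$ combine as ${\bf 2}\otimes{\bf 2}\otimes{\bf 3}={\bf 1}\oplus{\bf 3}\oplus{\bf 3}\oplus{\bf 5}$. The neutral sources form two singlets and one triplet, which gives $1+1+2=4$ invariants. The four terms of Eq.~\eqref{eq:W} are independent, because the Cabibbo-allowed $D_s^+$ decays to $\pi^+X_{ss}$, $\pi^+X_{dd}$, $\pi^+X_{uu}$ and $K^+X_{sd}$ have the weights $T$, $A$, $B$ and $C+A$.

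By isospin, $X_{uu}$ and $X_{dd}$ produce an S-wave $\pi^+\pi^-$ pair with the same amplitude $\Gamma_n(s)$. We call $\Gamma_s(s)$ the amplitude for $X_{ss}$. By charge conjugation, $X_{ds}\to K^+\pi^-$ and $X_{sd}\to K^-\pi^+$ share one amplitude $\Gamma_\kappa(s)$. These three functions contain the whole final state interaction. With the CKM factor removed, the $\pi\pi$ and $K\pi$ waves are
\begin{equation}\label{eq:S}
S_i=w_n^{(i)}\Gamma_n+w_s^{(i)}\Gamma_s\quad(i=1,\dots,4),\qquad S_i=w_\kappa^{(i)}\Gamma_\kappa\quad(i=5,6,7).
\end{equation}
The weights are read off Eq.~\eqref{eq:W} and collected in Table~\ref{tab:w}. When there are two $\pi^+$, the decay amplitude is the sum over the two choices of the pair.

\begin{table}[h]
\caption{Weights of the sources. The interacting pair is in parentheses.}
\label{tab:w}
\begin{tabular}{clcccc}
\hline\hline
$i$ & decay & CKM factor & $w_n$ & $w_s$ & $w_\kappa$\\
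\hline
1 & $D_s^+\to\pi^+(\pi^+\pi^-)$ & $1$ & $A+B$ & $T$ & \\
2 & $D_s^+\to K^+(\pi^+\pi^-)$ & $\lambda$ & $B-C$ & $T+C+A$ & \\
3 & $D^+\to\pi^+(\pi^+\pi^-)$ & $-\lambda$ & $T+C+A+B$ & $-C$ & \\
4 & $D^+\to K^+(\pi^+\pi^-)$ & $-\lambda^2$ & $T+B$ & $A$ & \\
5 & $D_s^+\to\pi^+(K^+\pi^-)$ & $\lambda$ & & & $A-T$\\
6 & $D_s^+\to K^+(K^-\pi^+)$ & $1$ & & & $C+A$\\
7 & $D^+\to\pi^+(K^-\pi^+)$ & $1$ & & & $T+C$\\
\hline\hline
\end{tabular}
\end{table}

With the ordering $\pi^-(1),\pi^+(2),K^+(3)$, the scalar part of our reaction is
\begin{equation}
t=\lambda\,\big[S_2(s_{12})+S_5(s_{13})\big].
\end{equation}
Its three weights satisfy
\begin{equation}\label{eq:gim}
w_\kappa^{(5)}+w_n^{(2)}+w_s^{(2)}=2A+B .
\end{equation}
Ref.~\cite{daioset} contains only $W$ emission, so this sum must vanish there. The weights used, in the same order, are $\alpha h$, $\gamma h$ and $(\alpha+\gamma)h$, with $\alpha=14.67$, $\gamma=10.75$ and $h=6.86$. They are all positive, because the $s\bar s$ and $d\bar d$ terms were added instead of subtracted as Eq.~\eqref{eq:H} requires.

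\subsection{The common point}

Table~\ref{tab:w} gives, at every invariant mass,
\begin{equation}\label{eq:lin}
S_2=S_1+S_4-S_3,\qquad S_5=S_6-S_7,\qquad S_4-S_1=w_\kappa^{(5)}\,(\Gamma_s-\Gamma_n).
\end{equation}
These relations are not yet predictions, since each Dalitz plot measures its amplitude only up to a constant phase.

The missing phases follow from the fact that all four $\pi\pi$ rows have the same sum, $w_n+w_s=\Sigma\equiv T+A+B$. Hence
\begin{equation}
S_i=\Sigma\,\Gamma_n+w_s^{(i)}\,(\Gamma_s-\Gamma_n).
\end{equation}
Let $s_*$ be a point where $\Gamma_s=\Gamma_n$. In the elastic region both functions carry the $\pi\pi$ phase shift, so this is one real condition. We prove below that it has exactly one solution in the two-channel model. At that point
\begin{equation}\label{eq:common}
S_1(s_*)=S_2(s_*)=S_3(s_*)=S_4(s_*),
\end{equation}
whatever $T,C,A,B$ are and however they depend on $s$.

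Suppose that $\Sigma(s_*)\neq0$, and define $\hat S_i(s)=S_i(s)/S_i(s_*)$. This ratio is free of unmeasurable phases. Eqs.~\eqref{eq:lin} and \eqref{eq:common} give
\begin{equation}\label{eq:main}
S_2=S_3(s_*)\,\big[\hat S_1+\hat S_4-\hat S_3\big],\qquad
S_5=S_3(s_*)\,\frac{\hat S_4-\hat S_1}{\Gamma_s-\Gamma_n}\,\Gamma_\kappa .
\end{equation}
The right-hand sides contain only other decays and the strong amplitudes $\Gamma$. Wherever those decays are measured, they fix the $f_0(500)$, $f_0(980)$ and $K_0^*(700)$ terms of $D_s^+\to K^+\pi^+\pi^-$ in size and relative phase.

One consequence of Eq.~\eqref{eq:common} survives first-order U-spin breaking in the vertex. Let the weights depend smoothly on $\epsilon\propto m_s-m_d$, and let $\Sigma_i(\epsilon)$ be the sum of the $u\bar u$, $d\bar d$ and $s\bar s$ weights of decay $i$. The exchange $d\leftrightarrow s$ maps decay 1 to 4 and decay 2 to 3. It permutes the terms of the sum and reverses $\epsilon$. Thus $\Sigma_4(\epsilon)=\Sigma_1(-\epsilon)$ and $\Sigma_3(\epsilon)=\Sigma_2(-\epsilon)$, and all four equal $\Sigma$ at $\epsilon=0$. Since $S_i(s_*)=\Sigma_i\Gamma_n(s_*)$, we obtain
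\begin{equation}\label{eq:second}
|S_2(s_*)|^2+|S_3(s_*)|^2=|S_1(s_*)|^2+|S_4(s_*)|^2+O(\epsilon^2).
\end{equation}
This is a version, at a single invariant mass, of the type of rate sum rule found in \cite{master}.

\subsection{Hadronization and rescattering}

To obtain $\Gamma_n$ and $\Gamma_s$ explicitly we hadronize the sources in the usual way,
\begin{equation}
d\bar d\to\pi^+\pi^-+\tfrac12\pi^0\pi^0+K^0\bar K^0+\dots,\qquad s\bar s\to K^+K^-+K^0\bar K^0+\dots,
\end{equation}
where the dots contain the $\eta$. We keep the two isoscalar channels of Ref.~\cite{olleroset}. In the unitary normalization they are $\sqrt{2/3}\,\pi^+\pi^-+\sqrt{1/3}\,\pi^0\pi^0$ and $(K^+K^-+K^0\bar K^0)/\sqrt2$. The two sources are then the vectors $W_n=(\sqrt{3/2},1/\sqrt2)$ and $W_s=(0,\sqrt2)$, and the lowest order potentials are
\begin{equation}
V_{11}=-\frac{s-m_\pi^2/2}{f^2},\qquad V_{12}=-\frac{\sqrt3\,s}{4f^2},\qquad V_{22}=-\frac{3s}{4f^2}.
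\end{equation}
With a cutoff $q_{\rm max}$, the loop function of two mesons of mass $m$ is
\begin{equation}\label{eq:G}
G(s)=\frac1{16\pi^2}\int_{4m^2}^{s_c}ds'\,\frac{\sqrt{1-4m^2/s'}}{s-s'}
=-\frac1{8\pi^2}\Big[{\rm arsinh}\frac{q_{\rm max}}{m}-\bar\sigma\arctan\frac v{\bar\sigma}\Big],
\end{equation}
where $s_c=4(q_{\rm max}^2+m^2)$, $v=2q_{\rm max}/\sqrt{s_c}$ and $\bar\sigma=\sqrt{4m^2/s-1}$. Above threshold it is continued to $s+i0$.

Rescattering turns a source $W$ into $F=(1-VG)^{-1}W$. We define
\begin{equation}
y(s)=-\frac{s\,G_K(s)}{2f^2},
\end{equation}
so that $V_{22}G_K=3y/2$ and $V_{12}G_K=\sqrt3\,y/2$. Cramer's rule gives
\begin{equation}
F_1=\frac{(1-\frac32y)W_1+\frac{\sqrt3}2\,y\,W_2}{D},\qquad
D=1-\tfrac32y+\frac{G_\pi}{f^2}\Big[\big(s-\tfrac12m_\pi^2\big)\big(1-\tfrac32y\big)+\tfrac38\,s\,y\Big].
\end{equation}
The $\pi^+\pi^-$ amplitude is $\sqrt{2/3}\,F_1$, and therefore
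\begin{equation}\label{eq:ff}
\Gamma_n=\frac{1-y}{D},\qquad \Gamma_s=Z\,\frac{y}{D},\qquad r\equiv\frac{\Gamma_s}{\Gamma_n}=\frac{Z\,y}{1-y},
\end{equation}
with $Z=1$. The pion loop has dropped out of $r$. The two sources need not hadronize with equal strength, so we keep $Z$ as a positive constant, to be fixed by the three-pion decays.

\subsection{The zero of the $\pi\pi$ wave}

We first prove that $y$ takes no value twice in the plane cut along $[4m_K^2,s_c]$. From Eq.~\eqref{eq:G},
\begin{equation}
y(s)=\int_{4m_K^2}^{s_c}ds'\,\phi(s')\Big[\frac1{s'-s}-\frac1{s'}\Big],\qquad \phi(s')=\frac{\sqrt{s'(s'-4m_K^2)}}{32\pi^2f^2}.
\end{equation}
Since $\phi\ge0$, ${\rm Im}\,y$ has the sign of ${\rm Im}\,s$. On the real axis $y$ increases, lying above $y(\infty)$ to the left of the cut and below $y(\infty)$ to its right. It remains to consider two points in the same half plane. Integrating by parts, with $\phi(4m_K^2)=0$, we find
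\begin{equation}
(s_c-s)\,y'(s)=\int_{4m_K^2}^{s_c}ds'\,\phi'(s')\,\frac{s_c-s'}{s'-s}.
\end{equation}
As $\phi'>0$, this has a positive imaginary part for ${\rm Im}\,s>0$. The variable $\zeta=-\ln(s_c-s)$ maps the upper half plane onto a strip, and $dy/d\zeta=(s_c-s)y'$. For $\zeta_1\ne\zeta_2$ in the strip, $[y(\zeta_2)-y(\zeta_1)]/(\zeta_2-\zeta_1)$ is the average of $dy/d\zeta$ over the segment joining them, and so it cannot vanish. This last step is the Noshiro--Warschawski argument \cite{duren}. The lower half plane follows by reflection, which completes the proof.

We take $f=0.093$, $m_\pi=0.138$ and $m_K=0.496$ GeV. Then $y$ rises from $y(0)=0$ to
\begin{equation}
y(4m_K^2)=\frac{m_K^2}{4\pi^2f^2}\,{\rm arsinh}\frac{q_{\rm max}}{m_K},
\end{equation}
which lies between $1/2$ and $1$ for $0.38\gev\le q_{\rm max}\le0.93\gev$. For these cutoffs and constant weights we draw three conclusions.
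\begin{itemize}
\item[a)] For $Z\ge1$ the common point exists below the $K\bar K$ threshold and is unique. It is given by $y(s_*)=1/(1+Z)$.
\item[b)] A wave $w_n\Gamma_n+w_s\Gamma_s$ has at most one zero $z$ on the first sheet, given by $r(z)=-w_n/w_s$. If both weights are positive, as in Ref.~\cite{daioset}, there is none for $0<s<4m_K^2$.
\item[c)] If $B=0$, with any $A$, decays 2 and 3 have their two weights interchanged. Their zeros, when present, obey
\begin{equation}\label{eq:mirror}
r(z_2)\,r(z_3)=1 .
\end{equation}
\end{itemize}
In particular, if $z_3$ is real and lies between $s_*$ and $4m_K^2$, then $r(z_3)>1$. Since $r$ rises from $0$ to $1$ on $(0,s_*)$, the zero $z_2$ must then exist and lie in that interval. Complex zeros lie on opposite sides of the real axis. A zero close to the axis is seen as a dip.

\subsection{Vector production}

Eq.~\eqref{eq:W} also holds for vector sources, with its own four constants. The chains $\pi^+(d\bar s\to\pi^-K^+)$ and $K^+(d\bar d\to\pi^-\pi^+)$ go into each other when particles 2 and 3 are exchanged. If their weights are $v_{ds}$ and $v_{dd}$, the amplitude for $W$ emission is therefore
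\begin{equation}
t_V=g\,v_{ds}\,\frac{s_{12}-s_{23}+\dots}{s_{13}-m_{K^*}^2+im_{K^*}\Gamma_{K^*}}+g\,v_{dd}\,\frac{s_{13}-s_{23}}{s_{12}-m_\rho^2+im_\rho\Gamma_\rho},
\end{equation}
where the dots denote the term proportional to $m_K^2-m_\pi^2$. Comparison with Eqs.~(15) and (16) of Ref.~\cite{daioset} gives $v_{ds}=\alpha$ and $v_{dd}=-\sqrt2\,\gamma$. That fit thus implies $C/T=-1.04$ for the vectors.

A common hadronization factor would carry this ratio over to the scalars. Row 3 of Table~\ref{tab:w} would then give $|w_n/w_s|\simeq0.035$, and $D^+\to\pi^+\pi^+\pi^-$ would show the $f_0(980)$ with almost no $f_0(500)$. The opposite is observed \cite{lhcbD}. Hence the model of Ref.~\cite{daioset} cannot be repaired by restoring the signs alone.

\subsection{Higher mass scalar resonances}

The first two relations of Eq.~\eqref{eq:lin} are linear and contain no $\Gamma$. They remain valid for any number of source nonets, each with its own vertex and line shapes, and so they also cover the $f_0(1370)$ and $K_0^*(1430)$. For the same reason, they hold whether the resonances are elementary or dynamically generated, and their success would not decide between the two. Eq.~\eqref{eq:common} needs one nonet to dominate near $s_*$.

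\section{Results}

We know of no measurement of $S_4$ precise enough for Eq.~\eqref{eq:main}. We therefore take $A=B=0$ and constant weights, as in Ref.~\cite{daioset}, in which case the two three-pion decays are sufficient. We use $q_{\rm max}=0.9$ GeV, the value appropriate to two channels \cite{olleroset}. The numbers below are hand evaluations of the formulas above, with elementary quadratures. They are estimates, and no fit has been performed.

Let $a=\lambda(T+C)$, $b=\lambda ZC$ and $c=\lambda ZT$. The two inputs are
\begin{equation}\label{eq:in}
\lambda S_3=\frac{a(1-y)-b\,y}{D},\qquad \lambda S_1=\frac{c\,y}{D}.
\end{equation}
Since $b+c=Za$, they determine $Z$ through $|Za-b|=|c|$. The prediction is then
\begin{equation}\label{eq:pred}
\lambda S_2=\frac{-(b/Z)(1-y)+Za\,y}{D},\qquad \lambda w_\kappa^{(5)}=\frac bZ-a .
\end{equation}
Rates are computed from
\begin{equation}\label{eq:rate}
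\Gamma=\frac1{256\pi^3M^3}\int ds\,\Delta(s)\,|t(s)|^2,
\end{equation}
where $M$ is the mass of the charmed meson and $\Delta(s)$ is the length of the Dalitz plot at fixed $s$. We use $\tau_{D^+}=1033$ fs, $\tau_{D_s}=501$ fs, and three-pion branching fractions of $3.27\times10^{-3}$ for the $D^+$ and $1.08\%$ for the $D_s^+$ \cite{pdg}.

We obtain $a$ and $b$ from two entries of Table 4 of Ref.~\cite{lhcbD}, one on each side of the dip. They are $14.8\,e^{1.89i}$ at $0.448$ GeV and $6.5\,e^{1.37i}$ at $0.951$ GeV. With $y$ and $D$ from Table~\ref{tab:res}, and choosing $a$ real, we find in LHCb units
\begin{equation}
a=9.30,\qquad b=6.56+5.30\,i .
\end{equation}
These values reproduce the other seven moduli in Table~\ref{tab:res} to within $1.6$ units.

The size $N$ of the LHCb unit follows from their $\rho^0$ term, which has unit coefficient and a fit fraction of $26.0\%$. For a narrow width, its integral over the Dalitz plot is
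\begin{equation}
\frac{\Delta^3}{3}\,\frac{\pi\,(1+0.48\,\Gamma_\rho/m_\rho)^2}{m_\rho\Gamma_\rho}=207\gev^4,\qquad \Delta=2.675\gev^2 .
\end{equation}
This gives $N=3.7\times10^{-7}$. The finite width and the overlap of the two $\rho$ bands affect $N$ at about the 10\% level.

For $|c|$ we use the $f_0(980)$ fraction of $56.5\%$ in $D_s^+\to\pi^+\pi^+\pi^-$ \cite{e791}, which we identify with the S-wave rate below $1.1$ GeV, neglecting the overlap of the two bands. In that range $\int ds\,\Delta\,|y/D|^2=1.7\gev^4$. Altogether,
\begin{equation}
a=3.44\times10^{-6},\qquad b=(2.43+1.96\,i)\times10^{-6},\qquad |c|=3.9\times10^{-6}.
\end{equation}
The equation for $Z$ has one positive root, $Z=1.68$. Its distance from unity shows that lowest order hadronization, together with U-spin symmetry at the vertex, would underestimate the Cabibbo-allowed amplitude. The common point is at $\sqrt{s_*}=0.83$ GeV. The three weights of $D_s^+\to K^+\pi^+\pi^-$ are
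\begin{equation}\label{eq:weights}
\lambda\,\big(w_\kappa,\;w_n,\;w_s\big)=\big(-2.00+1.16\,i,\;\;-1.44-1.16\,i,\;\;3.44\big)\times10^{-6}.
\end{equation}
No information on that decay has been used to obtain them.

\begin{table}[h]
\caption{The functions $y$ and $D$, the modulus of the $D^+\to\pi^+\pi^+\pi^-$ wave in LHCb units, and the modulus of the $\pi\pi$ wave of $D_s^+\to K^+\pi^+\pi^-$ in units of $10^{-6}$. Asterisks mark the inputs.}
\label{tab:res}
\begin{tabular}{ccc|cc|cc}
\hline\hline
 & & & \multicolumn{2}{c|}{$D^+\to\pi^+\pi^+\pi^-$} & \multicolumn{2}{c}{$D_s^+\to K^+\pi^+\pi^-$}\\
$\sqrt s$ [GeV] & $y$ & $D$ & LHCb & Eq.~\eqref{eq:in} & Eq.~\eqref{eq:pred} & BESIII\\
\hline
0.448 & 0.078 & $0.444-0.316i$ & $14.8^*$ & 14.8 & 2.5 & 5.4\\
0.598 & 0.153 & $0.230-0.589i$ & 11.8 & 10.9 & 1.6 & 3.5\\
0.700 & 0.229 & $0.106-0.756i$ & 8.4 & 7.6 & 1.2 & 2.0\\
0.800 & 0.336 & $0.001-0.849i$ & 6.3 & 5.1 & 1.5 & 1.6\\
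0.850 & 0.410 & $-0.050-0.839i$ & 3.4 & 4.2 & 2.0 & 2.0\\
0.900 & 0.507 & $-0.107-0.757i$ & 2.3 & 3.9 & 3.0 & 3.0\\
0.951 & 0.654 & $-0.191-0.525i$ & $6.5^*$ & 6.5 & 5.9 & 5.4\\
0.968 & 0.728 & $-0.235-0.375i$ & 11.4 & 10.1 & 8.7 & 7.2\\
0.980 & 0.801 & $-0.280-0.214i$ & 15.7 & 15.4 & 12.3 & 9.0\\
\hline\hline
\end{tabular}
\end{table}

To compare with experiment we rebuild the $\pi\pi$ S wave of BESIII \cite{bes}. It is the sum of $f_0(500)$, $f_0(980)$ and $f_0(1370)$ terms, with fractions of $7.2\%$, $4.5\%$ and $19.9\%$ of ${\cal B}=6.11\times10^{-3}$ and phases of $1.01$, $5.05$ and $6.04$ rad. We use their propagators $P$ and continue the Flatt\'e form below the $K\bar K$ threshold. For the $f_0(500)$ we drop the $4\pi$ width and take the parameters of Ref.~\cite{bessigma}: $m_0=0.9264$, $b_1=0.5843$, $b_2=1.6663$ and exponential scale $1.082$, in GeV units.

The integrals $\int ds\,\Delta|P|^2$ are $2.52$, $14.4$ and $8.7$. Eq.~\eqref{eq:rate} then gives coefficients of modulus $3.73$, $1.23$ and $3.34$, in units of $10^{-6}\gev^2$. As a check, the interference fractions of the $f_0(500)$ with the other two terms come out as $-4.8\%$ and $-6.3\%$. The published values are $-4.8\%$ and $-6.1\%$.

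The comparison is shown in Table~\ref{tab:res}. The predicted wave has its minimum near $0.7$ GeV, and the BESIII wave near $0.8$ GeV. The absolute moduli agree within about 10\% from $0.80$ to $0.95$ GeV, which is better than the accuracy of either. At the common point, interpolation of the LHCb and BESIII columns gives $1.8\times10^{-6}$ for both Cabibbo-suppressed decays, as Eq.~\eqref{eq:common} requires.

The agreement is poorer elsewhere. The prediction is about 40\% high at $0.98$ GeV and low by a factor of two below $0.6$ GeV. In the latter region the $f_0(500)$ fraction, $(7.2\pm2.1\pm4.4)\%$, leaves an uncertainty of about $1.8$ on the first BESIII entry. The phase of $S_2D$ changes between $0.448$ and $0.951$ GeV by $122^\circ$ in our result and by $216^\circ$ for the central values of BESIII. A real zero would give $180^\circ$, and weights of equal sign give $0^\circ$. The data thus favor the reversal of sign, but their central values pass on the other side of the zero.

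The sensitivity to the input can be judged with the real values $a=9.89$ and $b=8.01$, fitted to the LHCb wave in a nearly identical two-channel model \cite{wangliang}. They put the zero on the real axis at $0.65$ GeV. The predictions at $0.448$, $0.900$ and $0.980$ GeV become $1.7$, $3.5$ and $15$. The dip is therefore a stable feature, while its depth is not.

For the $K_0^*(700)$, Eq.~\eqref{eq:weights} gives $\lambda|w_\kappa|=2.3\times10^{-6}$. We can put the fit of Ref.~\cite{daioset} on the same scale through $\Gamma(D_s^+\to K^{*0}\pi^+)=\alpha^2p^3/(2\pi m_{K^*}^2)$, with $p=0.773$ GeV and a branching fraction of $\frac32\times1.85\times10^{-3}$ \cite{bes}. This gives $\alpha=2.0\times10^{-7}$ and $\alpha h=1.4\times10^{-6}$, of comparable size. It is only a rough test, because BESIII does not resolve a $K\pi$ S wave beyond the $K_0^*(1430)$ term.

\section{Conclusions}

The three light scalars in $D_s^+\to K^+\pi^+\pi^-$ require no parameter fitted to that decay. Under assumptions 1)--3), Eq.~\eqref{eq:main} determines them from other decays, for all the weak topologies those assumptions allow and for any interaction of the pair. The step that makes this possible is the common point, at which four $\pi\pi$ waves coincide. In the two-channel model we have proved that this point exists and is unique, that each wave has at most one zero, and that for $W$ emission the zeros of the two Cabibbo-suppressed decays are tied by Eq.~\eqref{eq:mirror}.

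With $W$ emission alone, three-pion data predict the absolute $\pi\pi$ wave, including a dip between the $f_0(500)$ and the $f_0(980)$. The dip is present in the BESIII amplitude and absent for weights of equal sign. The numerical test is partial. We have not refitted the three mass distributions, the low mass strength and the phase agree only roughly, and rescattering of the emitted meson is not included. Model-independent S waves for $D_s^+\to K^+\pi^+\pi^-$ and $D^+\to K^+\pi^+\pi^-$ would test Eqs.~\eqref{eq:main} and \eqref{eq:second} with no assumption on annihilation.

\begin{thebibliography}{99}

\bibitem{lhcbD} R. Aaij {\it et al.} [LHCb Collaboration], JHEP {\bf 06} (2023) 044.

\bibitem{lhcbDs} R. Aaij {\it et al.} [LHCb Collaboration], JHEP {\bf 07} (2023) 204.

\bibitem{oller} J. A. Oller, Phys. Rev. D {\bf 71} (2005) 054030.

\bibitem{dias} J. M. Dias, F. S. Navarra, M. Nielsen and E. Oset, Phys. Rev. D {\bf 94} (2016) 096002.

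\bibitem{achasov} N. N. Achasov and G. N. Shestakov, Phys. Rev. D {\bf 107} (2023) 056009.

\bibitem{wangliang} Z. Y. Wang and W. Liang, arXiv:2411.18134 [hep-ph].

\bibitem{chengchiang} H. Y. Cheng and C. W. Chiang, Phys. Rev. D {\bf 81} (2010) 074031.

\bibitem{ccz} H. Y. Cheng, C. W. Chiang and Z. Q. Zhang, Phys. Rev. D {\bf 105} (2022) 033006.

\bibitem{tetra} {\it Light scalar mesons in $D^+$, $D_s^+$ decays into three pseudoscalars}, arXiv:2508.02884.

\bibitem{bes} M. Ablikim {\it et al.} [BESIII Collaboration], JHEP {\bf 08} (2022) 196.

\bibitem{daioset} L. R. Dai and E. Oset, Phys. Rev. D {\bf 109} (2024) 054008, arXiv:2307.03014. Equation numbers and parameters refer to the arXiv version of July 2023.

\bibitem{grossman} Y. Grossman and D. J. Robinson, JHEP {\bf 04} (2013) 067.

\bibitem{meissner} U.-G. Mei\ss ner and J. A. Oller, Nucl. Phys. A {\bf 679} (2001) 671.

\bibitem{daub} J. T. Daub, C. Hanhart and B. Kubis, JHEP {\bf 02} (2016) 009.

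\bibitem{anant} B. Ananthanarayan, I. Caprini, G. Colangelo, J. Gasser and H. Leutwyler, Phys. Lett. B {\bf 602} (2004) 218.

\bibitem{master} M. Gavrilova, Y. Grossman, G. Papiri and S. Schacht, arXiv:2602.22320 [hep-ph].

\bibitem{olleroset} J. A. Oller and E. Oset, Nucl. Phys. A {\bf 620} (1997) 438; erratum {\bf 652} (1999) 407.

\bibitem{duren} P. L. Duren, {\it Univalent Functions} (Springer, New York, 1983).

\bibitem{pdg} S. Navas {\it et al.} (Particle Data Group), Phys. Rev. D {\bf 110} (2024) 030001.

\bibitem{e791} E. M. Aitala {\it et al.} [E791 Collaboration], Phys. Rev. Lett. {\bf 86} (2001) 765.

\bibitem{bessigma} M. Ablikim {\it et al.} [BES Collaboration], Phys. Lett. B {\bf 598} (2004) 149.

\end{thebibliography}
\end{document}
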